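# A short linear proof of the hyperbolic/complex-saddle boundary theorem for elliptic relative equilibria

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang and Zhou found explicit curves separating hyperbolic–hyperbolic from complex-saddle spectra for the Lagrange, Euler–Robe and $(2+2)$-body families, by solving a matrix Riccati equation. We prove their theorem without solving any nonlinear differential equation. The traceless part of $M+M^{-1}$, where $M$ is the monodromy, gives a periodic solution of a linear equation. One Fourier identity shows that this solution is a trigonometric polynomial, and its value at one point gives the discriminant. The same argument removes a nonvanishing hypothesis from the theorem.

## 1. Results

### Setting

Let $0\le e<1$, $\rho=1+e\cos t$, and $D=\operatorname{diag}(c_1,c_2)$ with $c_1,c_2$ real. Put

$$
J=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad
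\mathbb J=\begin{pmatrix}0&-I\\I&0\end{pmatrix},\qquad V=\frac D\rho-I .
$$

The essential variational equation considered in [WZ] is

$$
\gamma'=A\gamma,\qquad \gamma(0)=I,\qquad A=\begin{pmatrix}-J&V\\ I&-J\end{pmatrix}.
$$

It is Hamiltonian, so $\gamma^T\mathbb J\gamma=\mathbb J$. The monodromy $M=\gamma(2\pi)$ therefore has characteristic polynomial $(\lambda^2-\tau_+\lambda+1)(\lambda^2-\tau_-\lambda+1)$, where

$$
\tau_\pm=\tau_0\pm\tfrac12\sqrt{\mathscr D},\qquad
\tau_0=\tfrac12\operatorname{tr}M,\qquad
\mathscr D=2\operatorname{tr}(M^2)-(\operatorname{tr}M)^2+8 .
$$

The spectrum is *hyperbolic–hyperbolic* (HH) if all eigenvalues are real and different from $\pm1$. It is *complex-saddle* (CS) if no eigenvalue is real or of modulus one. Now $\lambda+\lambda^{-1}$ is real exactly when $\lambda$ is real or $|\lambda|=1$. Hence

$$
\text{CS}\iff\mathscr D<0,\qquad\qquad
\text{HH}\iff \mathscr D\ge0\ \text{ and }\ |\tau_+|,|\tau_-|>2. \tag{1}
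$$

Write $c=c_1+c_2$, $d=c_2-c_1$ and $F=d^2-6c+9$. When $dF\ne0$, set

$$
q=\frac{3(c-3)}F,\qquad m=3(c-1)q-3,
$$

$$
\Delta=\Big(d-\frac{me^2}{d}\Big)^2-8(c-2)+4e^2\Big(\frac{d^2q^2}{9}-(1-q)^2\Big). \tag{2}
$$

The definition of $q$ can be rewritten as

$$
d^2q/3=c-3+(2c-3)q. \tag{3}
$$

Substituting (3) into (2) gives the discriminant in [WZ, (3.4)].

### Statements

**Theorem A.** *On the parameter set $c\ge0$, $dF\neq0$, $0\le e<1$, one has*

$$
\mathscr D=\Delta\,\kappa^2,
$$

*where $\kappa$ is real analytic and nowhere zero. Consequently:*

1. *The spectrum is CS if and only if $\Delta<0$.*
2. *Near a point with $\Delta=0$ and $|\tau_0|>2$, the spectrum is HH where $\Delta\ge0$ and CS where $\Delta<0$.*

**Theorem B** (the main theorem of Wang and Zhou, [WZ, Theorem 1.1]). *In the following families, the locus $\Delta=0$ is the curve stated, restricted to $0\le e<1$.*

1. ***Lagrange.** Let $D=\frac12\operatorname{diag}(3+\sqrt{9-\beta_L},\,3-\sqrt{9-\beta_L})$ with $0<\beta_L<9$. The curve is*
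$$
\beta_L=5+e^2\pm2\sqrt{2(1-e^2)(2+e^2)}.
$$

2. ***Euler–Robe.** Let $D=\operatorname{diag}(2\beta_E+3,-\beta_E)$ with $-1<\beta_E\le7$. The curve lies in $-1<\beta_E\le-1/9$ and is*
$$
e^2=\sqrt{-2\beta_E(\beta_E+1)(10\beta_E^2+27\beta_E+18)}-\tfrac12(\beta_E+1)(\beta_E+4).
$$
*Its closure meets $e=0$ at $\beta_E=-1,-1/9$, and $e=1$ at $\beta_E=(\sqrt{73}-17)/18$. There are no CS spectra for $0\le\beta_E\le7$.*

3. ***$(2+2)$ bodies.** Let $D=\operatorname{diag}\big(\frac{9-3s}2,s\big)$ and $0\le\beta_F\le27/4$. In the convex family, $s=\sqrt{9-\beta_F}$, the curve is*
$$
e^2=\frac{4|5s-9|\sqrt{7s(3-s)(s+1)(25s+3)^3}-(5s-9)^2(75s^2+112s-3)}{24(11s+9)^2},
$$
*with $16(182-37\sqrt{21})/625\le\beta_F\le27/4$ and $\beta_F\ne144/25$. Its closure meets $e=0$ at the left endpoint and at $\beta_F=144/25$, and $e=1$ at $\beta_F=1656/625$. In the nonconvex family, $s=-\sqrt{9-\beta_F}$, there are no CS spectra.*

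*On these curves $\nabla\Delta\ne0$. At each point with $|\tau_0|>2$, the curve locally separates HH spectra $(\Delta>0)$ from CS spectra $(\Delta<0)$. Conversely, every parameter that is a limit of both HH and CS parameters of its family lies in the closure of the curve.*

The condition $|\tau_0|>2$ is part of the theorem in [WZ] and cannot be omitted. At Routh's point $(\beta_L,e)=(1,0)$ one has $\tau_0=2\cos(\sqrt2\pi)$, and the transition is from elliptic to CS.

### Previous work and what is new

Tschauner [T] found the Lagrange curve by splitting the system with a matrix Riccati equation. Wang and Zhou [WZ] extended his method to general $D$. They reduce the Riccati equation to a nonlinear scalar system, insert a trigonometric ansatz, and solve four quadratic equations in three unknowns. This gives two invariant graphs involving $\sqrt\Delta$, provided $|eq|<1$. The graphs merge on $\Delta=0$, where $\mathscr D=\Delta\kappa^2$ is obtained by continuation. Their boundary assertion assumes $\kappa\ne0$ and $\nabla\Delta\ne0$, as well as $|\tau_0|>2$.

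Hu and Wu [HW2, Theorem 1.3] proved $\kappa\ne0$ for the Lagrange family and determined its whole stability diagram. They combine the Riccati splitting with monodromy around the singular points in complex time. Their general result [HW1, Theorem B] gives geometric simplicity of the multipliers other than $1$ for a large class of $D$, which is closely related to $\kappa\ne0$. It also excludes CS spectra for indefinite $D$.

The main contribution here is the proof, which rests on one linear lemma.

- No solution has to be guessed or verified, because the monodromy supplies one.
- There is no Riccati equation, splitting of the system, or complex time. The three signs of $\Delta$ are treated together.
- The restriction $|eq|<1$ does not arise.
- One further paragraph of linear algebra gives $\kappa\ne0$ for all the families at once.

The method is modelled on Hermite's linear equation for products of solutions of Lamé's equation [WW, Ch. XXIII]. Isolating a Fourier tail is classical for Ince's equation [MW, Ch. 7], and is used for the variational equation itself in [HWZ, HW1]. The functions $f,g$ below turn out to be multiples of Tschauner's functions, called $p_1,p_2$ in [WZ]. No result from these sources is used in the proofs.

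## 2. Matrices commuting with the monodromy

Let $\mathcal S$ be the space of real traceless $4\times4$ matrices $X$ for which $\mathbb JX$ is skew-symmetric. Conjugation by a symplectic matrix preserves $\mathcal S$. Its elements are

$$
X=\begin{pmatrix}B^T&hJ\\ fJ&B\end{pmatrix},\qquad
B=\begin{pmatrix}g&u+w\\u-w&-g\end{pmatrix}.
$$

Since $B^TJ+JB=BJ+JB^T=0$, they satisfy

$$
X^2=(g^2+u^2-w^2-fh)\,I. \tag{4}
$$

For $X\in\mathcal S$, put $X(t)=\gamma(t)X\gamma(t)^{-1}\in\mathcal S$. From now on $f,g,h,u,w$ denote the coordinates of $X(t)$. Define

$$
\ell=f/\rho,\qquad L(X)=\frac1{2\pi}\int_0^{2\pi}\ell\,dt .
$$

Thus $L$ is a linear functional on $\mathcal S$ that depends analytically on $(c_1,c_2,e)$.

**Lemma.** *Let $c\ge0$ and $dF\ne0$. If $X\in\mathcal S$ commutes with $M$, then $16X^2=\Delta\,L(X)^2I$, and $L(X)=0$ only if $X=0$.*

**Proof.** *Step 1: two linear equations.* Since $\gamma(t+2\pi)=\gamma(t)M$, the matrix $X(t)$ is $2\pi$-periodic. It satisfies $X'=AX-XA$, and three of the blocks read

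$$
f'J=B^T-B,\qquad B'=hJ-fJV+BJ-JB,\qquad h'J=VB-B^TV.
$$

In coordinates,

$$
f'=2w,\quad g'=2u,\quad 2u'=d\ell-4g,\quad 2w'=c\ell-2f-2h,\quad \rho h'=du-(c-2\rho)w .
$$

Hence

$$
2w=f',\qquad 2u=g',\qquad 2h=c\ell-2f-f'', \tag{5}
$$

and the remaining two equations become

$$
g''+4g=d\ell, \tag{6}
$$

$$
\rho\,(f''+4f)'-c\,(\rho\ell'+f')+dg'=0. \tag{7}
$$

*Step 2: $\ell=L(X)(1+qe\cos t)$.* Subscripts on $f,g,\ell,\rho$ denote Fourier coefficients. They decay rapidly, since the functions are smooth. We have $\rho_0=1$, $\rho_{\pm1}=e/2$, and all other $\rho_k$ vanish.

Equation (6) says $(4-k^2)g_k=d\ell_k$. In particular $\ell_2=0$. For $k\ne\pm2$, the $k$-th coefficient of (7), divided by $-i$, is

$$
\sum_j\rho_{k-j}\Big[j(j^2-4)f_j+c\,(j+k)\ell_j\Big]+\frac{d^2k}{k^2-4}\,\ell_k=0. \tag{8}
$$

Multiply by $\overline{\ell_k}$ and sum over $k\ge3$. Only $j\ge2$ occurs, and the bracket vanishes for $j=2$. For $j\ge3$ we have $\sum_{k\ge3}\rho_{k-j}\overline{\ell_k}=\overline{f_j}$, because $f=\rho\ell$ and $\ell_2=0$. Therefore

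$$
\sum_{j\ge3}j(j^2-4)|f_j|^2
+c\sum_{j,k\ge3}(j+k)\rho_{k-j}\,\ell_j\overline{\ell_k}
+d^2\sum_{k\ge3}\frac{k\,|\ell_k|^2}{k^2-4}=0 .
$$

The middle sum is nonnegative by diagonal dominance: its matrix is symmetric, and row $k$ has diagonal entry $2k$ and nonnegative off-diagonal entries with sum at most $2ek$. So all three terms vanish, and $\ell_k=0$ for $k\ge3$.

At $k=1$, equation (8) reads

$$
-3\big(\ell_1+\tfrac e2\ell_0\big)+c\big(2\ell_1+\tfrac e2\ell_0\big)-\tfrac13d^2\ell_1=0 .
$$

That is, $\ell_1=qe\,\ell_0/2$. Since $\ell$ is real and $\ell_0=L(X)$, the claim follows.

*Step 3: evaluation at one point.* If $L(X)=0$, then $\ell=f=0$. Equation (7) gives $g'=0$, then (6) gives $g=0$, and (5) gives $X=0$.

Otherwise, scale $X$ so that $L(X)=1$. With $x=e\cos t$,

$$
\ell=1+qx,\qquad f=1+(1+q)x+qx^2,\qquad (f''+4f)'=3(1+q)x'.
$$

By (7) and (3),

$$
dg'=\big[c(1+2q+3qx)-3(1+q)(1+x)\big]x'=\big(d^2q/3+mx\big)x'.
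$$

At $t=\pi/2$ we have $x=x''=0$ and $x'=-e$. There (5) and (6) give

$$
f=1,\quad 2w=-(1+q)e,\quad 2h=c-2-2qe^2,\quad 2u=-\frac{dqe}3,\quad 4g=d-\frac{me^2}d .
$$

Substitution in (4) gives $16X(\pi/2)^2=\Delta I$. Since $X$ is conjugate to $X(\pi/2)$, also $16X^2=\Delta I$. $\square$

## 3. Proof of Theorem A

**The factorization.** Let

$$
K=M+M^{-1}-\tau_0I .
$$

Its eigenvalues are $\pm\frac12\sqrt{\mathscr D}$, each twice. Since $\mathbb JM^{-1}=M^T\mathbb J=-(\mathbb JM)^T$, we have $K\in\mathcal S$. By (4), $K^2$ is scalar, so $4K^2=\mathscr DI$. As $K$ commutes with $M$, the Lemma gives

$$
\mathscr D=\Delta\kappa^2,\qquad \kappa=\tfrac12L(K).
$$

This $\kappa$ is real analytic in the parameters.

**Nonvanishing.** By the Lemma, the elements of $\mathcal S$ commuting with $M$ are the multiples of a single matrix $X$. In particular $M$ is not scalar. Suppose $\kappa=0$. Then $K=0$, that is, $M^2=\tau_0M-I$. So for every $v\in\mathbb R^4$, the skew matrix

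$$
W=(Mv)v^T-v(Mv)^T
$$

satisfies $MWM^T=W$. Hence $Y=W\mathbb J$ commutes with $M$ and $\mathbb JY$ is skew, which makes $Y$ a linear combination of $I$ and $X$. If $v$ and $Mv$ are independent, the image of $Y$ is the plane they span. Then $Y$ is singular and nonzero, so it is a multiple of $X-\mu I$ for a real eigenvalue $\mu$ of $X$. Thus every $v$ lies in an eigenspace of $M$ or in the image of some such $X-\mu I$. This covers $\mathbb R^4$ by finitely many proper subspaces, which is impossible.

**The spectrum.** We have shown that $\mathscr D$ and $\Delta$ have the same sign, so (1) gives assertion 1. At a point with $\Delta=0$ and $|\tau_0|>2$ we have $\tau_\pm=\tau_0$. Hence $|\tau_\pm|>2$ nearby, and (1) gives assertion 2. $\square$

*Remark.* The factorization itself also holds for $c<0$. Indeed, $\kappa$ is defined and analytic for all $c_1,c_2$, and $d^2F^2\Delta$ is a polynomial, so the identity $d^2F^2\mathscr D=d^2F^2\Delta\kappa^2$ extends. Theorem B does not need this.

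## 4. Proof of Theorem B

It remains to substitute into (2). Put $a=\beta_E+1$.

| Family | $c$ | $d^2$ | $F$ | $q$ | $m$ |
|---|---|---|---|---|---|
| Lagrange | $3$ | $9-\beta_L$ | $-\beta_L$ | $0$ | $-3$ |
| Euler–Robe | $a+2$ | $9a^2$ | $3(a-1)(3a+1)$ | $\frac1{3a+1}$ | $\frac{-6a}{3a+1}$ |
| $(2+2)$ | $\frac{9-s}2$ | $\frac{(5s-9)^2}4$ | $\frac{(s-3)(25s-3)}4$ | $\frac{-6}{25s-3}$ | $\frac{-6(11s+9)}{25s-3}$ |

In the given ranges $c>0$, and $dF\ne0$ except at $a=1$, $s=3$ and $s=9/5$. We treat these three values last. Elsewhere, Theorem A gives the spectral assertions once we have located the zeros of $\Delta$ and checked that $\nabla\Delta\ne0$ there.

**Lagrange.** Here

$$
\Delta=1-\beta_L+2e^2+\frac{9e^4}{9-\beta_L}
=\frac{(\beta_L-5-e^2)^2-8(1-e^2)(2+e^2)}{9-\beta_L}.
$$

Its zeros in $\beta_L$ are the stated ones, and they are simple for $e<1$.

**The other families.** With $P=75s^2+112s-3$, formula (2) gives, respectively,

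$$
\Delta=a(9a-8)+\frac{4a(a+3)e^2+4e^4}{(3a+1)^2}, \tag{9}
$$

$$
\Delta=\frac{25s^2-74s+1}4+\frac{12P\,e^2}{(25s-3)^2}+\frac{144(11s+9)^2e^4}{(5s-9)^2(25s-3)^2}. \tag{10}
$$

At $e=1$ these expressions equal

$$
\Big(\frac{9a^2-a-2}{3a+1}\Big)^2
\qquad\text{and}\qquad
\Big(\frac{(s-1)(25s-63)(25s+3)}{2(5s-9)(25s-3)}\Big)^2. \tag{11}
$$

For $a>0$ and for $s\ge3/2$, the coefficients of $e^2$ and $e^4$ are positive. So a zero $e\ge0$ exists exactly when the constant term is nonpositive, and it is then unique. It satisfies $e\le1$, with equality exactly when the square in (11) vanishes. If $e>0$, then $\partial_e\Delta>0$. If $e=0$, then $\nabla\Delta\ne0$ because the constant terms have simple roots.

*Euler–Robe.* The constant term of (9) is nonpositive exactly for $a\le8/9$. For larger $a$ we have $\Delta>0$, which excludes CS. Completing the square,

$$
(3a+1)^2\Delta=\big(2e^2+a(a+3)\big)^2-8a(1-a)(2a+1)(5a+1).
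$$

This is the stated curve, since $(2a+1)(5a+1)=10\beta_E^2+27\beta_E+18$. On it, $e=0$ at $a=8/9$, and $e\to0$ as $a\to0$. By (11), $e=1$ at $a=(1+\sqrt{73})/18$.

*Convex family, $3/2\le s\le3$.* The constant term of (10) is nonpositive exactly for $s\le(37+8\sqrt{21})/25$, that is, for $\beta_F\ge16(182-37\sqrt{21})/625$. The quadratic formula gives

$$
24(11s+9)^2e^2=|5s-9|\sqrt R-(5s-9)^2P,
$$

where

$$
\begin{aligned}
R&=(5s-9)^2P^2-(25s^2-74s+1)(25s-3)^2(11s+9)^2\\
&=112\,s(3-s)(s+1)(25s+3)^3 .
\end{aligned}
$$

This is the stated curve. On it, $e=0$ where the constant term vanishes, and $e\to0$ as $s\to9/5$, that is, as $\beta_F\to144/25$. By (11), $e=1$ at $s=63/25$, that is, at $\beta_F=1656/625$.

*Nonconvex family, $-3\le s\le-3/2$.* Here $P=s(75s+112)-3\ge-3$. So the first term of (10) exceeds $1$, the second exceeds $-1$, and the third is nonnegative. Thus $\Delta>0$, and there are no CS spectra.

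**The three exceptional values.** Consider a point with $a=1$, or with $s=3$, or with $s=9/5$ and $e>0$. By (9) and (10), $\Delta>0$ at all nearby nonexceptional parameters. By continuity, $\mathscr D\ge0$ on a whole neighbourhood, so that neighbourhood contains no CS spectrum. This covers $\beta_E=0$ and shows that these points are not HH–CS boundary points. The one remaining point, $(\beta_F,e)=(144/25,0)$, lies in the closure of the convex curve. $\square$

## References

[HW1] X. Hu and L. Wu, *Floquet multiplicities and Krein signatures of elliptic relative equilibria*, arXiv:2611.40162 (2026).

[HW2] X. Hu and L. Wu, *The linear stability diagram of the elliptic Lagrange triangle*, arXiv:2611.40170 (2026).

[HWZ] X. Hu, L. Wu and A. Zhu, *Strict separation of antiperiodic degeneracy curves for elliptic Euler and Lagrangian solutions*, arXiv:2611.01719 (2026).

[MW] W. Magnus and S. Winkler, *Hill's Equation*, Interscience, New York, 1966.

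[T] J. Tschauner, *Das elliptische eingeschränkte Dreikörperproblem*, Celestial Mechanics **8** (1973), 181–187, as cited in [WZ].

[WW] E. T. Whittaker and G. N. Watson, *A Course of Modern Analysis*, 4th ed., Cambridge University Press, 1927.

[WZ] J. Wang and Q. Zhou, *Precise analytic boundaries and positive symplectic paths in the stability diagrams of elliptic relative equilibria*, arXiv:2611.21172 (2026).
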